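\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\E}{\mathsf E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{A short proof of the Weyl law for randomly perturbed non-selfadjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hager and Sj\"ostrand proved that a small Gaussian perturbation forces the eigenvalues of a non-selfadjoint $h$-pseudodifferential operator on $\R^n$ to obey Weyl's law, outside an event of exponentially small probability. We give a short proof, with slightly better bounds. Beyond the ordinary symbol calculus, its main tools are Jensen's inequality and the fact that a determinant is affine in every direction of rank one.

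\medskip
\centerline{\bf R\'esum\'e}
\medskip
Voici une d\'emonstration courte de la loi de Weyl probabiliste de Hager et Sj\"ostrand. Outre le calcul symbolique usuel, elle repose sur l'in\'egalit\'e de Jensen et sur le caract\`ere affine du d\'eterminant dans les directions de rang un.
\end{abstract}

\tableofcontents

\section{Introduction}\label{int}

This paper returns to the theorem of Hager and Sj\"ostrand \cite{HaSj} on the eigenvalues of randomly perturbed non-selfadjoint operators. We prove both of its forms, Theorems 1.1 and 1.2 of \cite{HaSj}, in full. The proof needs no Grushin problem, no rescaled symbol calculus and no estimates on Green kernels. The only results that we quote are textbook facts, stated in Section \ref{gf} and at the start of Section \ref{cs}.

The setting is that of \cite{HaSj}. Points of $\R^{2n}$ are written $\rho=(x,\xi)$. An order function is a function $m>0$ such that $m(\rho)\le C\langle\rho-\rho'\rangle^{N_0}m(\rho')$ for some $C,N_0$, and $S(m)$ consists of the smooth $a$ with $|\partial^\beta a|\le C_\beta m$ for all $\beta$. Such a symbol is elliptic if $|a|\ge m/C$. Its $h$-Weyl quantization is denoted by $\Op(a)$; for symbols named by capital letters we use the same letter for the operator. Fix an order function $m\ge1$ and
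\begin{equation}\label{int.1}
P\sim p+hp_1+\dots\ \text{ in }S(m),\qquad p-z_0\text{ elliptic for some }z_0\in\CC .
\end{equation}
For small $h$, $P$ is a closed operator on $L^2(\R^n)$ with domain $H(m)=(P-z_0)^{-1}L^2$. Put $\Sigma=\overline{p(\R^{2n})}$, and let $\Sigma_\infty$ be the set of limit points of $p(\rho)$ as $\rho\to\infty$. We work in an open, connected, simply connected set $\Omega\Subset\CC\setminus\Sigma_\infty$ with $\Omega\not\subset\Sigma$, and write
\[
\mu(\Gamma)=\vol p^{-1}(\Gamma),\qquad \gamma_r=\partial\Gamma+D(0,r)\qquad(\Gamma\Subset\Omega).
\]

For selfadjoint $P$, Weyl's law gives $(2\pi h)^{-n}(\mu(\Gamma)+o(1))$ eigenvalues in $\Gamma$ when $\mu(\partial\Gamma)=0$; see \cite{DiSj}. Without selfadjointness this can fail: the spectrum of $(hD)^2+ix^2$ lies on a ray, although its symbol fills a quadrant. Hager \cite{Ha} found that in dimension one a small random potential restores the law. In \cite{HaSj} the dimension is arbitrary and the perturbation is the following. Let $\wh m,\wt m\le1$ be square integrable order functions, at least one of them integrable, and let $\wh S\in S(\wh m)$ and $\wt S\in S(\wt m)$ be elliptic. Given orthonormal bases $(\wh e_j)$, $(\wt e_k)$ of $L^2(\R^n)$, put
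\begin{equation}\label{int.2}
Q=\wh S\Big(\sum_{j,k}\alpha_{j,k}\,\wh e_j\wt e_k^{\,*}\Big)\wt S,\qquad P_\delta=P+\delta Q .
\end{equation}
Here $fe^*$ is the operator $v\mapsto(v|e)f$, and the $\alpha_{j,k}$ are independent standard complex Gaussians: each has density $\pi^{-1}e^{-|\alpha|^2}$ with respect to the Lebesgue measure $L$ on $\CC$. We write $N(P_\delta,\Gamma)$ for the number of eigenvalues in $\Gamma$, with algebraic multiplicities.

Throughout the paper we assume
\begin{equation}\label{int.3}
0<h\ll1,\qquad 0<\delta\ll h^{2n+1/2},
\end{equation}
where $a\ll b$ means $a\le b/C$ for a large enough constant $C$. Constants never depend on $h,\delta,\epsilon,r$ or on the spectral parameter $z$.

\begin{theo}\label{int1}
Suppose that the open set $\Gamma\Subset\Omega$ has $C^2$ boundary and that
\begin{equation}\label{int.4}
dp\text{ and }d\overline p\text{ are linearly independent at each point of }p^{-1}(\partial\Gamma).
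\end{equation}
If $h\ln\frac1\delta\le\epsilon\ll1$, then with probability at least $1-Ce^{-\epsilon/h^n}$,
\[
\Big|N(P_\delta,\Gamma)-\frac{\mu(\Gamma)}{(2\pi h)^n}\Big|\le C\frac{\sqrt\epsilon}{h^n}.
\]
\end{theo}

Condition \eqref{int.4} fails if $\partial\Gamma$ meets $\partial\Sigma$. A weaker condition, which allows this, involves $V_z(t)=\vol\{\rho;\ |p(\rho)-z|^2\le t\}$: for some $\kappa\in\,]0,1]$,
\begin{equation}\label{int.5}
V_z(t)=\cO(t^\kappa)\quad\text{uniformly for $z$ near $\partial\Gamma$ and }0\le t\ll1 .
\end{equation}

\begin{theo}\label{int2}
Suppose that the open set $\Gamma\Subset\Omega$ has $C^2$ boundary and that \eqref{int.5} holds. If $h^\kappa\ln\frac1\delta\le\epsilon\le1$, then with probability at least $1-Ce^{-\epsilon/h^n}$,
\[
\Big|N(P_\delta,\Gamma)-\frac{\mu(\Gamma)}{(2\pi h)^n}\Big|\le\frac C{h^n}\Big(\frac\epsilon r+\mu(\gamma_r)\Big)\qquad\text{for all }0<r\ll1 .
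\]
\end{theo}

These statements contain Theorems 1.1 and 1.2 of \cite{HaSj}. There one needs $\delta\ll h^{3n+1/2}$, the exceptional probability is $Cr^{-1}e^{-\frac\epsilon2(2\pi h)^{-n}}$ (with $r=\sqrt\epsilon$ in the first theorem), and $r^K+\ln(1/r)\mu(\gamma_r)$ stands in place of $\mu(\gamma_r)$. That this logarithm is unnecessary was shown by Sj\"ostrand \cite{Sj2}.

Both theorems follow from Theorem \ref{cz1}, in which one exceptional event serves for all $\Gamma$ in a fixed $\Omega'\Subset\Omega$. Hence they hold simultaneously for any family of such domains that satisfy the hypotheses uniformly, as in \cite[Theorems 10.3 and 12.4]{HaSj}. Theorem \ref{cz1} also gives a Weyl law under the sole condition $\mu(\partial\Gamma)=0$; see the end of Section \ref{sa}.

The subject is surveyed in the book \cite{Sj3}. Analogous laws for matrix quantizations are due to Christiansen and Zworski \cite{ChZw}, Vogel \cite{Vo}, Oltman \cite{Ol}, No\"el \cite{No} and Bertoni \cite{Bt}. The closest earlier simplification known to us is that of \cite{Vo} and of Vogel and Zeitouni \cite{VoZe}, for matrices. It keeps the Grushin problem, and \cite{Vo} also keeps the rescaled calculus and a theorem on zeros of functions of exponential growth. It bounds the effective determinant from below by a power of the least singular value, which leads to a weaker probability estimate than the one needed here.

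From \cite{HaSj} we keep the reduction to a holomorphic determinant, its comparison with a logarithmic potential of $\mu$ (see also \cite{MeSj}), and the separation of the singular values at the level $\sqrt h$. The three long parts of their proof are replaced as follows.

\smallskip\noindent
(1) The functional calculus of \cite[Section 4]{HaSj} is replaced by the convexity inequalities of Berezin \cite{Be} and Lieb \cite{Li} for coherent states. They are accurate enough at the critical scale, and we include their short proof.

\smallskip\noindent
(2) The Grushin problems, the law of a Gaussian determinant and the nonlinear change of variables in infinite dimension \cite[Sections 2, 5, 7--9]{HaSj} are replaced by one observation. The small singular values can be raised by \emph{translating} finitely many of the Gaussian variables. The determinant is affine in each of them, so the translation changes its logarithm by a quantity with a controlled exponential moment (Lemma \ref{ga2}). This gives the upper and the lower bound together. Passing from one good deterministic perturbation to a random one is an idea found, in other forms, in \cite{Sj1} and \cite{GuWoZe}. Friedland and Giladi \cite{FrGi} obtained small ball estimates for determinants by using only the diagonal entries, as we do.

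\smallskip\noindent
(3) With an exponential moment in hand, the zeros can be counted by integrating against a test function. This is Offord's argument, as presented by Sodin \cite{So}. It replaces \cite[Proposition 10.2 and Section 11]{HaSj}.

\section{General framework and reduction to a determinant}\label{gf}

We use the following facts from \cite[Chapters 7--9]{DiSj}. They hold for all order functions, uniformly when the symbols satisfy uniform bounds.
\begin{itemize}
\item If $a\in S(m_1)$ and $b\in S(m_2)$, then $\Op(a)\Op(b)=\Op(c)$ with $c-ab\in hS(m_1m_2)$.
\item If $a\in S(m_1)$ is elliptic and $h$ is small, then $\Op(a)$ has an inverse $\Op(b)$ on $\cS(\R^n)$ and $\cS'(\R^n)$, with $b-1/a\in hS(1/m_1)$.
\item Let $a\in S(m_1)$. Then $\|\Op(a)\|=\cO(1)$ if $m_1$ is bounded, $\|\Op(a)\|_{\HS}=\cO(h^{-n/2})$ if $m_1\in L^2$, and $\|\Op(a)\|_{\tr}=\cO(h^{-n})$ if $m_1\in L^1$.
\end{itemize}
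We write $c=\cO_\cS(h^k)$ when $h^{-k}c$ is bounded in $\cS(\R^{2n})=\bigcap_NS(\langle\rho\rangle^{-N})$. This property is preserved by composition with a symbol in any class $S(m_1)$.

For $T$ of trace class, $\det(1+T)$ has the usual properties \cite[Chapter IV]{GoKr}. It is the product of the eigenvalues of $1+T$ and the limit of the determinants of its finite sections. It is multiplicative, vanishes exactly when $1+T$ is not invertible, and depends holomorphically on $T$, with $d\ln\det(1+T)=\tr((1+T)^{-1}dT)$. In particular $t\mapsto\det(1+T+tfe^*)$ is affine, and
\begin{equation}\label{gf.1}
\big|\ln|\det(1+T)|\big|\le\ln2\quad\text{if }\|T\|_{\tr}\le\tfrac12 .
\end{equation}

Fix an open set $\Omega'\Subset\Omega$, which will contain the sets $\Gamma$. The next construction is that of \cite[Section 3]{HaSj}.

\begin{lemma}\label{gf1}
There are a connected open set $\wt\Omega$ with $\Omega'\Subset\wt\Omega\Subset\Omega$ and a smooth function $\wt p$, equal to $p$ outside a compact set $\cK\subset\R^{2n}$, such that $|\wt p-z|\ge m/C$ for all $z\in\wt\Omega$.
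\end{lemma}

\begin{proof}
Take $z_1\in\Omega\setminus\Sigma$ and identify $\Omega$ conformally with the unit disc, so that $z_1$ becomes $0$. Let $\wt\Omega$ correspond to $D(0,s)$, with $s<1$ close to $1$. Choose a smooth $\tau:\,]0,1[\,\to[\frac{1+s}2,1[$ with $\tau(t)=t$ for $t$ near $1$. The map $\zeta\mapsto\tau(|\zeta|)\zeta/|\zeta|$, extended by the identity outside $\Omega$, defines a smooth map $\theta:\CC\setminus\{z_1\}\to\CC$ whose range is at positive distance from $\wt\Omega$. Put $\wt p=\theta\circ p$. Compact subsets of $\Omega$ have compact preimages under $p$, because $\Omega\cap\Sigma_\infty=\emptyset$. Thus $\wt p-p\in C_0^\infty$. Finally, $|\wt p-z|\ge1/C$ and $m\le C|p-z_0|\le C'(|\wt p-z|+1)$ for $z\in\wt\Omega$.
\end{proof}

Put $K=\Op(\wt p-p)$ and $\wt P=P+K$. For $z\in\wt\Omega$ the operator $\wt P-z:H(m)\to L^2$ is elliptic, so it has an inverse $R=R(z)$, holomorphic in $z$, with $\|R\|=\cO(1)$. Define
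\[
A=(P-z)R=1-KR,\qquad a=\frac{p-z}{\wt p-z},\qquad I(z)=\int\ln|a|\,d\rho .
\]
Then $a=1$ outside $\cK$, the symbol of $A$ is $a+\cO_\cS(h)$, and $I\in L^1(\wt\Omega)$ by Fubini's theorem. We shall see in Lemma \ref{ga1} that $Q$ is almost surely of trace class. We can then define
\begin{equation}\label{gf.2}
F(z)=\det\big((P_\delta-z)R\big)=\det(A+\delta QR),\qquad u(z)=\ln|F(z)|-\frac{I(z)}{(2\pi h)^n}.
\end{equation}

\begin{lemma}\label{gf2}
If $F\not\equiv0$, the spectrum of $P_\delta$ in $\wt\Omega$ is discrete, and for $\chi\in C_0^\infty(\wt\Omega)$,
\begin{equation}\label{gf.3}
\sum_{\lambda\in\sigma(P_\delta)}\chi(\lambda)-\frac1{(2\pi h)^n}\int\chi\,d\mu=\frac1{2\pi}\int u\,\Delta\chi\,L(dz),
\end{equation}
where the eigenvalues are repeated according to their algebraic multiplicity.
\end{lemma}

\begin{proof}
With $T=\delta Q-K$ we have $F=\det(1+TR)$. This function is holomorphic and vanishes exactly on $\sigma(P_\delta)\cap\wt\Omega$. Elsewhere,
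\[
F'/F=\tr\big((1+TR)^{-1}TR^2\big)=\tr\big((P_\delta-z)^{-1}TR\big)=\tr\big(R+(z-P_\delta)^{-1}\big).
\]
Integrating around a zero of $F$, we see that its order is the rank of the corresponding spectral projection. Now \eqref{gf.3} follows from $\Delta_z\ln|z-w|=2\pi\delta_w$ and Fubini's theorem, since $\ln|\wt p(\rho)-z|$ is harmonic in $\wt\Omega$.
\end{proof}

It remains to show that $u$ is small on average.

\section{Coherent states and the unperturbed operator}\label{cs}

Fix $z\in\wt\Omega$; all estimates are uniform in $z$. Put $q=|a|^2$. Then $A^*A=\Op(b)$, where $b=q+\cO_\cS(h)$ is real and $q-1=\cO_\cS(1)$. As $A^*A-1$ is of trace class, $A^*A$ has an orthonormal basis of eigenvectors $e_j$, with eigenvalues $\lambda_j\ge0$ such that $\sum|\lambda_j-1|<\infty$.

Consider the normalized coherent states and the Gaussian probability density
\[
\varphi_\rho(y)=(\pi h)^{-n/4}e^{iy\cdot\xi/h-|y-x|^2/(2h)},\qquad g(\rho)=(\pi h)^{-n}e^{-|\rho|^2/h},
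\]
and put $d\nu=(2\pi h)^{-n}d\rho$. A Gaussian integration shows that $\varphi_\rho\varphi_\rho^*$ has the Weyl symbol $(2\pi h)^ng(\cdot-\rho)$. This gives the classical formulas (see \cite{Fo})
\begin{equation}\label{cs.1}
(\Op(c)\varphi_\rho|\varphi_\rho)=c*g(\rho),\qquad\int c(\rho)\,\varphi_\rho\varphi_\rho^*\,d\nu=\Op(c*g),\qquad c\in S(1),
\end{equation}
where the integral is taken in the weak sense.

Let $\Lambda c=c-c*g$. The operator $\Lambda$ annihilates constants. By Taylor's formula and the evenness of $g$, it maps $\cO_\cS(h^k)$ to $\cO_\cS(h^{k+1})$. Hence the real symbols $b_+=b-\Lambda b=b*g$ and $b_-=b+\Lambda b$ satisfy
\begin{equation}\label{cs.2}
b_\pm=q+\cO_\cS(h),\qquad b-b_-*g=\Lambda^2b=\cO_\cS(h^2).
\end{equation}

\begin{lemma}[Berezin--Lieb inequalities]\label{cs1}
Let $f:\R\to\R$ be convex and $h^{-1}$-Lipschitz, with $f(1)=0$. Then
\[
\int f(b_+)\,d\nu\le\sum_jf(\lambda_j)\le\int f(b_-)\,d\nu+Ch^{1-n}.
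\]
\end{lemma}

\begin{proof}
Everything converges absolutely, since $|f(t)|\le|t-1|/h$. The weights $k_j(\rho)=|(\varphi_\rho|e_j)|^2$ satisfy $\sum_jk_j=1$ and $\int k_j\,d\nu=1$. By \eqref{cs.1} and \eqref{cs.2},
\[
b_+=\sum_j\lambda_jk_j,\qquad\lambda_j=\int b_-k_j\,d\nu+r_j,
\]
where $r_j=(\Op(\Lambda^2b)e_j|e_j)$, so that $\sum|r_j|\le\|\Op(\Lambda^2b)\|_{\tr}\le Ch^{2-n}$. Jensen's inequality gives
\[
f(b_+)\le\sum_jf(\lambda_j)k_j,\qquad f(\lambda_j)\le\int f(b_-)k_j\,d\nu+|r_j|/h .
\]
Integrate the first inequality and sum the second.
\end{proof}

We now raise the small singular values of $A$ by a deterministic term that has the same form as $QR$. Put
\[
J(z)=\int_\cK\ln\Big(1+\frac h{|p(\rho)-z|^2}\Big)d\rho .
\]

\begin{prop}\label{cs2}
There are constants $C,C_0$ with the following property. If $J(z)<\infty$, there is an operator $W$ with
\begin{equation}\label{cs.3}
\|W\|\le C\sqrt h,\qquad\operatorname{rank}W\le Ch^{-n}\big(V_z(C_0h)+h\big),
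\end{equation}
such that $B=A+\wh SW\wt SR$ is invertible and
\begin{equation}\label{cs.4}
\|B^{-1}\|\le\frac2{\sqrt h},\qquad\Big|\ln|\det B|-\frac{I(z)}{(2\pi h)^n}\Big|\le Ch^{-n}\big(J(z)+h\big).
\end{equation}
\end{prop}

\begin{proof}
\emph{The number of small singular values.} Apply Lemma \ref{cs1} to $f(t)=\max(2-t/h,0)$. Since $b_-\ge q-Ch$, the function $f(b_-)$ is bounded by a constant and vanishes unless $q\le(C+2)h$. In that case $\rho\in\cK$ and $|p-z|^2=q\,|\wt p-z|^2\le C_0h$. Therefore
\begin{equation}\label{cs.5}
\#\{j;\ \lambda_j<h\}\le\sum_jf(\lambda_j)\le Ch^{-n}\big(V_z(C_0h)+h\big).
\end{equation}

\emph{The operator $B$.} Continue the logarithm to the left of $h$ by its tangent:
\[
\ell(t)=\ln t\quad(t\ge h),\qquad\ell(t)=\ln h+\frac{t-h}h\quad(t<h).
\]
Since $A-1$ is compact, $A$ has index $0$. Its polar decomposition thus provides an orthonormal basis $(f_j)$ with $Ae_j=\sqrt{\lambda_j}f_j$, and $AA^*f_j=\lambda_jf_j$. Define $B$ by $Be_j=e^{\ell(\lambda_j)/2}f_j$. Then $\|B^{-1}\|\le e^{-\ell(0)/2}\le2/\sqrt h$, and
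\[
B-A=\sum_{\lambda_j<h}d_jf_je_j^*,\qquad0\le d_j\le\sqrt h .
\]
Consequently
\[
B-A=(1-AA^*)D(1-A^*A),\qquad D=\sum_{\lambda_j<h}\frac{d_j}{(1-\lambda_j)^2}f_je_j^*,
\]
with $\|D\|\le4\sqrt h$. So $B-A=\wh SW\wt SR$, where
\[
W=\big[\wh S^{-1}(1-AA^*)\big]\,D\,\big[(1-A^*A)(\wt P-z)\wt S^{-1}\big].
\]
The symbols of $1-AA^*$ and $1-A^*A$ are $\cO_\cS(1)$. As $\wh S$ and $\wt S$ are elliptic, the same is true of the two operators in brackets, which therefore have norm $\cO(1)$. Together with \eqref{cs.5}, this proves \eqref{cs.3}.

\emph{The determinant.} We have $2\ln|\det B|=\ln\det B^*B=\sum_j\ell(\lambda_j)$. Lemma \ref{cs1} with $f=-\ell$ gives
\[
\int\ell(b_-)\,d\nu-Ch^{1-n}\le2\ln|\det B|\le\int\ell(b_+)\,d\nu .
\]
Since $\ell'(t)=1/\max(t,h)$ and $|b_\pm-q|\le Ch$, we have $\ell'\le C/(q+h)$ between $q$ and $b_\pm$. Also $\ln q\le\ell(q)\le\ln(q+h)$. Hence
\[
|\ell(b_\pm)-\ln q|\le C\frac{|b_\pm-q|}{q+h}+\big(\ell(q)-\ln q\big).
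\]
Outside $\cK$ we have $q=1$, and the right side has integral $\cO(h)$ with respect to $d\rho$, by \eqref{cs.2}. On $\cK$ it is at most $C\ln(1+h/q)$, because $h/(q+h)\le\ln(1+h/q)$. Since $q\ge|p-z|^2/C$ there, its integral over $\cK$ is $\cO(J(z))$. As $\int\ln q\,d\rho=2I(z)$, we obtain \eqref{cs.4}.
\end{proof}

\section{Two estimates on Gaussian random variables}\label{ga}

The series \eqref{int.2}, read as $\sum\alpha_{j,k}(\wh S\wh e_j)(\wt S^*\wt e_k)^*$, converges in mean square in the Hilbert--Schmidt class. For each $X$ in that class, $(Q|X)_{\HS}$ is a centered complex Gaussian of variance $\|\wh S^*X\wt S^*\|_{\HS}^2$. These laws determine the law of $Q$, which therefore \emph{does not depend on the two bases}.

\begin{lemma}\label{ga1}
Almost surely $Q$ is of trace class. For a suitable constant $C_1$, the event $\cG=\{\|Q\|_{\tr}\le C_1h^{-2n}\}$ has probability at least $1-2e^{-1/h^n}$.
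\end{lemma}

\begin{proof}
Passing to $Q^*$ if necessary, assume that $\wh m$ is integrable. Take for $(\wh e_j)$ and $(\wt e_k)$ eigenbases of $\wh S^*\wh S$ and $\wt S\wt S^*$. Put $s_j=\|\wh S\wh e_j\|$ and $t_k=\|\wt S^*\wt e_k\|$, so that $\sum s_j=\|\wh S\|_{\tr}$ and $\sum t_k^2=\|\wt S\|_{\HS}^2$. The vectors $\wt S^*\wt e_k$ are orthogonal. By the triangle and Cauchy--Schwarz inequalities,
\[
\|Q\|_{\tr}^2\le\Big(\sum_js_j\Big(\sum_kt_k^2|\alpha_{j,k}|^2\Big)^{1/2}\Big)^2\le M^2\sum_{j,k}c_{j,k}|\alpha_{j,k}|^2 .
\]
Here $M=\|\wh S\|_{\tr}\|\wt S\|_{\HS}=\cO(h^{-3n/2})$, and the $c_{j,k}$ are proportional to $s_jt_k^2$ and have sum $1$. By convexity, $\E\exp(\|Q\|_{\tr}^2/(2M^2))\le\E\exp(|\alpha_{1,1}|^2/2)=2$. By Markov's inequality, $\|Q\|_{\tr}^2$ exceeds $2M^2h^{-n}$ with probability at most $2e^{-1/h^n}$.
\end{proof}

\begin{lemma}\label{ga2}
Let $f\not\equiv0$ be a polynomial on $\CC^N$ of degree at most $1$ in each variable, and let $\alpha_1,\dots,\alpha_N$ be independent standard complex Gaussians. Then for every $w\in\CC^N$,
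\[
\E\exp\bigg|\ln\Big|\frac{f(\alpha+w)}{f(\alpha)}\Big|\bigg|\le2\prod_{j=1}^N(1+3|w_j|).
\]
\end{lemma}

\begin{proof}
Almost surely $f(\alpha)f(\alpha+w)\ne0$. For any $c\in\CC$,
\[
\E\frac1{|\alpha_j-c|}\le1+\frac1\pi\int_{|\zeta|<1}\frac{L(d\zeta)}{|\zeta|}=3 .
\]
As a function of $\alpha_j$, $f$ is affine with slope $\partial_jf$. So the average of $1/|f|$ over $\alpha_j$ is at most $3/|\partial_jf|$, with the convention $1/0=\infty$. The same applies to the derivatives of $f$. Hence, for $\beta\in\{0,1\}^N$, the average of $1/|f|$ over the $\alpha_j$ with $\beta_j=1$ is at most $3^{|\beta|}/|\partial^\beta f|$. Since $\partial^\beta f$ does not depend on these variables, $\E|\partial^\beta f(\alpha)/f(\alpha)|\le3^{|\beta|}$. Taylor's formula $f(\alpha+w)=\sum_\beta w^\beta\partial^\beta f(\alpha)$ now gives
\[
\E\Big|\frac{f(\alpha+w)}{f(\alpha)}\Big|\le\sum_{\beta\in\{0,1\}^N}3^{|\beta|}|w^\beta|=\prod_j(1+3|w_j|).
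\]
Replacing $f$ and $w$ by $f(\cdot+w)$ and $-w$, we get the same bound for the reciprocal quotient. Finally, $e^{|\ln t|}\le t+1/t$.
\end{proof}

\section{Upper and lower bounds on the determinant}\label{lb}

The errors in Proposition \ref{cs2} are collected in the function
\[
\eta(z)=J(z)+\big(V_z(C_0h)+h\big)\ln\frac1\delta .
\]
For $z\in\wt\Omega$, the set where $|p-z|^2\le C_0h$ lies in $\cK$. Integrating first in $z$, we find $\int_{\wt\Omega}V_z(C_0h)L(dz)\le\pi C_0h\vol\cK$ and $\int_{\wt\Omega}J\,L(dz)=\cO(h\ln\frac1h)$. Since $\delta\le h$,
\begin{equation}\label{lb.1}
\int_{\wt\Omega}\eta(z)\,L(dz)\le Ch\ln\frac1\delta .
\end{equation}
In particular $\eta$ is finite almost everywhere.

\begin{prop}\label{lb1}
There is a constant $C_2$ such that, for every $z\in\wt\Omega$ with $\eta(z)<\infty$,
\[
\E\big(1_\cG\,e^{|u(z)|}\big)\le4\exp\big(C_2h^{-n}\eta(z)\big).
\]
\end{prop}

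\begin{proof}
Take $W$ and $B$ from Proposition \ref{cs2}. On $\cG$, \eqref{int.3} gives
\[
\|\delta B^{-1}QR\|_{\tr}\le C\delta h^{-2n-1/2}\le\tfrac12 .
\]
By \eqref{gf.1}, $\det(B+\delta QR)$ is then nonzero, and the logarithm of its modulus differs from $\ln|\det B|$ by at most $\ln2$. In view of \eqref{cs.4}, we have on $\cG$
\begin{equation}\label{lb.2}
|u(z)|\le Y+\ln2+Ch^{-n}\eta(z),\qquad Y=\bigg|\ln\Big|\frac{\det(B+\delta QR)}{\det(A+\delta QR)}\Big|\bigg| .
\end{equation}

The number $\E(1_\cG e^Y)$ depends only on the law of $Q$. To compute it, we may therefore choose the bases in \eqref{int.2} so that they give a singular value decomposition
\[
\delta^{-1}W=\sum_{j=1}^Nw_j\,\wh e_j\wt e_j^{\,*},\qquad N=\operatorname{rank}W,\qquad0<w_j\le C\sqrt h/\delta .
\]
Condition on all the variables other than $\alpha=(\alpha_{1,1},\dots,\alpha_{N,N})$. Each $\alpha_{j,j}$ multiplies an operator of rank one, so $f(\alpha)=\det(A+\delta QR)$ is affine in each variable. Because $B=A+\wh SW\wt SR$,
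\[
\det(B+\delta QR)=f(\alpha+w).
\]
If $f\equiv0$, then $\cG$ does not occur for any $\alpha$. Otherwise Lemma \ref{ga2} applies. Thus, for small $h$,
\[
\E(1_\cG e^Y)\le2\big(1+3C\sqrt h/\delta\big)^N\le2\delta^{-N}.
\]
By \eqref{cs.3}, $N\ln\frac1\delta\le Ch^{-n}\eta(z)$, and \eqref{lb.2} finishes the proof.
\end{proof}

\section{Counting the zeros}\label{cz}

Put $r_0=\frac12\operatorname{dist}(\Omega',\partial\wt\Omega)$. Neither \eqref{int.4} nor \eqref{int.5} is assumed in this section.

\begin{theo}\label{cz1}
Let $h\ln\frac1\delta\le\epsilon\le1$. With probability at least $1-Ce^{-\epsilon/h^n}$, the spectrum of $P_\delta$ in $\wt\Omega$ is discrete and
\begin{equation}\label{cz.1}
\big|(2\pi h)^nN(P_\delta,\Gamma)-\mu(\Gamma)\big|\le\mu(\gamma_r)+\frac C{r^2}\int_{\gamma_r}\big(\eta(z)+\epsilon\big)L(dz)
\end{equation}
for all Borel sets $\Gamma\subset\Omega'$ and all $r\in[h,r_0]$. The constant $C$ does not depend on $\Gamma$.
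\end{theo}

\begin{proof}
Put $X=|u|-C_2h^{-n}\eta$. Proposition \ref{lb1} and Tonelli's theorem give $\E(1_\cG\int_{\wt\Omega}e^XL(dz))\le4L(\wt\Omega)$. By Markov's inequality and Lemma \ref{ga1},
\begin{equation}\label{cz.2}
\int_{\wt\Omega}e^{X}L(dz)\le e^{\epsilon/h^n}
\end{equation}
with probability at least $1-Ce^{-\epsilon/h^n}$. We work on this event. It implies $F\not\equiv0$, so Lemma \ref{gf2} applies.

We may assume $\Gamma\ne\emptyset$, and then $L(\gamma_r)\ge\pi r^2\ge h^2$. By Jensen's inequality and \eqref{cz.2}, the mean of $X$ over $\gamma_r$ is at most
\[
\ln\frac{e^{\epsilon/h^n}}{L(\gamma_r)}\le\frac\epsilon{h^n}+2\ln\frac1h\le\frac{3\epsilon}{h^n}.
\]
Consequently
\begin{equation}\label{cz.3}
\int_{\gamma_r}|u|\,L(dz)\le\frac C{h^n}\int_{\gamma_r}(\eta+\epsilon)\,L(dz).
\end{equation}

Convolve the indicator functions of $\Gamma\setminus\gamma_{r/2}$ and $\Gamma\cup\gamma_{r/2}$ with a standard mollifier supported in $D(0,r/4)$. This gives $\chi_-,\chi_+\in C_0^\infty(\wt\Omega;[0,1])$ with
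\[
\chi_-\le1_\Gamma\le\chi_+,\qquad\chi_\pm=1_\Gamma\text{ outside }\gamma_r,\qquad|\Delta\chi_\pm|\le Cr^{-2}1_{\gamma_r}.
\]
Then $N(P_\delta,\Gamma)$ lies between the two sums $\sum_\lambda\chi_\pm(\lambda)$, and $|\int\chi_\pm\,d\mu-\mu(\Gamma)|\le\mu(\gamma_r)$. Inserting $\chi_\pm$ in \eqref{gf.3} and using \eqref{cz.3}, we get \eqref{cz.1}.
\end{proof}

\section{Spectral asymptotics}\label{sa}

\begin{proof}[Proof of Theorem \ref{int2}]
Choose $\Omega'\supset\overline\Gamma$. For $z$ near $\partial\Gamma$ and all $t>0$, \eqref{int.5} shows that the set of $\rho\in\cK$ with $|p(\rho)-z|^2\le t$ has volume at most $C\min(t^\kappa,1)$. Since $\ln(1+h/s)=\int_s^\infty\frac{h\,dt}{t(t+h)}$,
\[
J(z)\le C\Big(\int_0^ht^{\kappa-1}dt+h\int_h^1t^{\kappa-2}dt+h\int_1^\infty t^{-2}dt\Big)\le Ch^\kappa\ln\frac1h .
\]
Hence $\eta(z)\le Ch^\kappa\ln\frac1\delta\le C\epsilon$ near $\partial\Gamma$. Also $L(\gamma_r)=\cO(r)$, since $\partial\Gamma$ is of class $C^2$. For $h\le r\ll1$, the right side of \eqref{cz.1} is thus at most $\mu(\gamma_r)+C\epsilon/r$, as required. For $r<h$ we use the estimate at radius $h$: since $\mu(\gamma_h)\le\vol\cK$ and $\epsilon\ge h$, it gives the bound $C\epsilon/h\le C\epsilon/r$.
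\end{proof}

\begin{proof}[Proof of Theorem \ref{int1}]
The map $p$ is proper over $\Omega$. By \eqref{int.4}, it is therefore a submersion on the compact preimage of some closed neighborhood of $\partial\Gamma$. So $\mu$ has a bounded density near $\partial\Gamma$. It follows that \eqref{int.5} holds with $\kappa=1$ and that $\mu(\gamma_r)=\cO(r)$. Take $r=\sqrt\epsilon$ in Theorem \ref{int2}.
\end{proof}

Finally, drop both \eqref{int.4} and \eqref{int.5}. On the event of Theorem \ref{cz1}, the estimates \eqref{lb.1} and \eqref{cz.1} still give
\[
\big|(2\pi h)^nN(P_\delta,\Gamma)-\mu(\Gamma)\big|\le\mu(\gamma_r)+C\epsilon/r^2,\qquad h\le r\le r_0 .
\]
Suppose that $\epsilon=h\ln\frac1\delta$ tends to $0$ with $h$, and take $r=\epsilon^{1/3}$. For every fixed Borel set $\Gamma\Subset\Omega$ with $\mu(\partial\Gamma)=0$, we obtain
\[
N(P_\delta,\Gamma)=\frac1{(2\pi h)^n}\big(\mu(\Gamma)+o(1)\big)
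\]
with probability at least $1-C\delta$. This is the same condition on $\Gamma$ as in the selfadjoint Weyl law.

\end{document}
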